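\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Hel}{Hel}

\title{Local stationarity at the edge of multilevel Jack processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multilevel Jack process with $N$ levels and an arbitrary parameter $\theta>0$. Starting from time $tN$, we follow the $m$ rightmost particles on each of the top $k+1$ levels for a time $T$. We show that, given the initial state of the top level, the expected total variation distance between their increments and $m$ independent stationary zero range systems is of exact order $\min(1,\sqrt{k+T}/N^{1/3})$. The edge therefore decouples from the rest of the array if and only if $k+T=o(N^{2/3})$. Dimitrov and Lolas proved weak convergence for $\theta\geq 1$, $m=1$ and fixed $k$ and $T$.
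\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
The theorems are stated in Section \ref{S1.2}. We first recall where the model comes from and what is known about its edge.

\subsection{Preface}
Multilevel Jack processes are Markov chains on interlacing arrays of integers. Gorin and Shkolnikov \cite{GS1} introduced them as discrete versions of multilevel Dyson Brownian motion with $\beta=2\theta$. At a fixed time each level is a discrete $\beta$-ensemble in the sense of \cite{BGG}. When $\theta\neq1$, the jump rate of a particle depends on all particles on its own level and on the level below.

Dimitrov and Lolas \cite{DL} found that this long range interaction disappears at the edge. For $\theta\geq1$ they showed that a fixed number of gaps between the rightmost particles of adjacent levels converge to independent negative binomial variables, and that on bounded time intervals these gaps evolve as a stationary zero range process. Their work follows the results of \cite{GS2} for multilevel Dyson Brownian motion.

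Later work on the edge of Jack measures has concentrated on fluctuations of size $N^{1/3}$. Guionnet and Huang \cite{GH} proved rigidity for discrete $\beta$-ensembles, and Tracy--Widom limits for $\beta\geq1$. For all $\beta>0$, Xu \cite{Xu} proved convergence of multi-time edge moments of the Jack--Plancherel process, and Huang, Xu and Xu \cite{HXX} proved that a class of discrete time Jack dynamics converges to the Airy$_\beta$ line ensemble of \cite{GXZ,HZ}. These limits are taken after dividing positions by $N^{1/3}$, which erases the gaps of order one studied in \cite{DL}.

More is known for models that correspond to $\theta=1$. Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS} showed that the increments of exponential last passage percolation in a box of side $\delta N^{2/3}$ are within $C\delta^{3/8}$ of stationary ones in total variation. They called this property \emph{local stationarity}. Marciniak, Ma\'slanka and \'Sniady \cite{MMS} obtained independent Poisson limits for the first rows of the Plancherel growth process. The proof in \cite{BBS} uses couplings of last passage models, and we know of no such couplings for $\theta\neq1$.

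In this paper we prove local stationarity for the multilevel Jack process, for every $\theta>0$ and for several rows jointly. In a window of side $\delta N^{2/3}$ the error is at most $C\delta^{1/2}$, even after conditioning on the top level. For the conditional error we prove a matching lower bound.

Several of our tools adapt known ideas. As in \cite{GS2,DL}, we compare ratios of conditional probabilities, and jump rates, with their limits. The edge estimates come from testing Nekrasov's equation \cite{BGG} against powers of its own observable, as Bourgade, Mody and Pain \cite{BMP} did with the loop equation of continuous $\beta$-ensembles. Here the equation is evaluated at three real points attached to a particle, which gives the scale $N^{1/3}$ without a local law in the complex plane. Time increments are controlled by forward and backward martingales, in the spirit of Lyons and Zheng \cite{LZ}. Total variation is controlled by the Hellinger process, following Kabanov, Liptser and Shiryaev \cite{KLS}.

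\subsection{The process and its edge}\label{S1.2}
Fix $\theta>0$. The process $X(\tau)=(X_i^n(\tau):1\leq i\leq n\leq N)$ starts from the zero array and satisfies $X^n_i\geq X^{n-1}_i\geq X^n_{i+1}$. We call $n$ the \emph{level} and $i$ the \emph{row}. To describe the moves on level $n$, put $x_j=X^n_j-\theta j$ and $y_j=X_j^{n-1}-\theta j$. The particle $X^n_i$ is blocked if $X^n_i=X^{n-1}_{i-1}$. Otherwise it increases by one at rate
\begin{equation}\label{rate}
R_i=\theta\prod_{j\leq n,\,j\neq i}\frac{x_i-x_j+1-\theta}{x_i-x_j}\prod_{j\leq n-1}\frac{x_i-y_j+\theta}{x_i-y_j+1}.
\end{equation}
When it jumps, it pushes along every $X_i^{n'}$ with $n'>n$ that shared its position.

Fix $t>0$ and $m\in\mathbb N$, and set
\[
p=\frac{\sqrt t}{1+\sqrt t},\qquad q=\frac\theta p,\qquad \nu(g)=(1-p)^\theta\frac{\Gamma(g+\theta)}{\Gamma(\theta)\,g!}\,p^g\quad(g\in\mathbb Z_{\geq0}).
\]
The mean of $\nu$ is $\bar g=\theta p/(1-p)$. For an integer $0\leq k\leq N-m$ and a real $T\geq0$, we study the array $H$ of increments
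\[
H_i(r,s)=X_i^{N-r}(tN+s)-X_i^N(tN),\qquad 1\leq i\leq m,\quad 0\leq r\leq k,\quad 0\leq s\leq T.
\]
It will be compared with the following system, whose interactions are local.

\begin{definition}\label{defS}
Let $W(0,s)\geq\dots\geq W(k,s)$ be integer valued particles such that $W(0,0)=0$ and the gaps $Q_r(s)=W(r-1,s)-W(r,s)$ are i.i.d.\ with law $\nu$ at $s=0$. Particle $k$ jumps to the right by one at rate $q$. For $1\leq r\leq k$, particle $r-1$ does so at rate $\theta(\theta+Q_r)/(1+Q_r)$. A jumping particle pushes along all particles of smaller index that shared its position. We write $\mathsf S_{k,T}$ for the law of $m$ independent copies of $W$ on $[0,T]$.
\end{definition}

The gap process $(Q_1,\dots,Q_k)$ is the stationary zero range process of \cite{DL}. Write $\Law$ for the law of a random element, let $\dTV(P,P')=\sup_A|P(A)-P'(A)|$, and define
\[
D_N(k,T)=\E\Big[\dTV\big(\Law(H\mid X^N(tN)),\,\mathsf S_{k,T}\big)\Big].
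\]
Equivalently, $D_N(k,T)$ is the distance between $\Law(X^N(tN),H)$ and $\Law(X^N(tN))\otimes\mathsf S_{k,T}$. In particular it is at least $\dTV(\Law(H),\mathsf S_{k,T})$.

\begin{theorem}\label{T1}
Let $\theta>0$, $t>0$ and $m\in\mathbb N$. There are $c,C,N_0>0$, depending only on $\theta,t,m$, such that for all $N\geq N_0$, $0\leq k\leq N-m$ and $T\geq0$ with $k+T\geq1$,
\[
c\min\Big(1,\frac{\sqrt{k+T}}{N^{1/3}}\Big)\leq D_N(k,T)\leq C\min\Big(1,\frac{\sqrt{k+T}}{N^{1/3}}\Big).
\]
\end{theorem}

On larger windows the approximation fails completely, even without conditioning.

\begin{theorem}\label{T2}
If $(k_N+T_N)/N^{2/3}\to\infty$, then $\dTV(\Law(H),\mathsf S_{k_N,T_N})\to1$.
\end{theorem}

Since the gaps are functions of $H$, Theorem \ref{T1} has the following consequence.

\begin{corollary}\label{cor}
Let $\theta>0$ and $k_N+T_N=o(N^{2/3})$. The $m$ processes
\[
\big(X_i^{N-r+1}(tN+s)-X_i^{N-r}(tN+s):1\leq r\leq k_N\big),\quad s\in[0,T_N],\qquad i=1,\dots,m,
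\]
can be coupled with $m$ independent stationary zero range processes, independent also of $X^N(tN)$, so that they coincide with probability tending to one.
\end{corollary}

\begin{remark}
Both main theorems of \cite{DL} follow from Corollary \ref{cor} by taking $\theta\geq1$, $m=1$ and constant $k_N,T_N$. The proofs below use exact formulas for the process from \cite{GS1,DL}, but no earlier asymptotic result about it.
\end{remark}

\subsection{Outline and conventions}
Section \ref{S2} collects the exact formulas. Section \ref{S3} states two estimates for a single level and uses them to analyze adjacent levels at a fixed time. Section \ref{S4} proves the upper bound in Theorem \ref{T1}. Section \ref{S5} proves the lower bound and Theorem \ref{T2}. The two single level estimates are proved in Section \ref{S6}.

Throughout, $N$ is large, $\eta=N^{1/3}$ and $\gamma=1+\theta/2$. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $\theta,t,m$, on a fixed row index and on the order of a moment. We write $\|\cdot\|_\alpha$ for the $L^\alpha$ norm. A random variable $U$, depending on $N$ and on other parameters such as a level and a time, is \emph{tame} if for each $\alpha<\infty$ we have $\|U\|_\alpha\leq C$ for all large $N$, uniformly in these parameters. Products, averages and conditional expectations of tame variables are tame.

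\section{Jack measures and dynamics}\label{S2}
Let $\lambda$ be a partition with at most $n$ parts, and let $\mu$ be one with at most $n-1$ parts. We always write
\[
x_i=\lambda_i-\theta i,\qquad \ell_i=x_i+\theta n,\qquad y_i=\mu_i-\theta i,\qquad g_i=x_i-y_i.
\]
Interlacing, denoted $\mu\prec\lambda$, means $x_i\geq y_i\geq x_{i+1}+\theta$. For a time $\tau>0$ put $a=\theta\tau$. The Jack measure with Plancherel specialization is
\begin{equation}\label{pi}
\begin{split}
\pi_{n,\tau}(\lambda)&=e^{-an}a^{|\lambda|}\prod_{(i,j)\in\lambda}\frac{\theta(n-i+1)+j-1}{(h_{ij}+\theta)(h_{ij}+1)}\\
&\propto\prod_{i<j}\frac{\Gamma(x_i-x_j+1)\Gamma(x_i-x_j+\theta)}{\Gamma(x_i-x_j)\Gamma(x_i-x_j+1-\theta)}\prod_{i}\frac{a^{\ell_i}}{\Gamma(\ell_i+1)},
\end{split}
\end{equation}
where $h_{ij}=\lambda_i-j+\theta(\lambda'_j-i)$. In terms of Jack polynomials, the link between levels is $\Lambda(\lambda,\mu)=J_{\lambda/\mu}(1)J_\mu(1^{n-1})/J_\lambda(1^n)$. It vanishes unless $\mu\prec\lambda$. In that case, with $\psi(w)=\Gamma(w)/\Gamma(w+1-\theta)$, it equals a constant depending on $n$ and $\theta$ times
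\begin{equation}\label{link}
\prod_{i<j\leq n}\frac{\Gamma(x_i-x_j+1-\theta)}{\Gamma(x_i-x_j+\theta)}\,\psi(y_i-x_j)\prod_{i<j<n}(y_i-y_j)\prod_{j\leq i<n}\psi(x_j-y_i+\theta).
\end{equation}
These are the evaluation and branching formulas of \cite[Chapter VI]{Mac}; see also \cite[Section 2]{DL}. Define the non-negative numbers
\[
v_i=\prod_{j\neq i}\Big(1+\frac\theta{x_i-x_j}\Big),\qquad u_i=\prod_{j\neq i}\Big(1-\frac\theta{x_i-x_j}\Big).
\]
We take the following facts from \cite[Section 2]{GS1} and \cite[Section 2]{DL}.

\begin{proposition}\label{facts}
\begin{enumerate}
\item For fixed $\tau$, the sequence $X^N(\tau),X^{N-1}(\tau),\dots$ is a Markov chain with kernel $\Lambda$, and $X^n(\tau)$ has law $\pi_{n,\tau}$.
\item Each level $X^n$ is a Markov chain in its own filtration, in which $\lambda\to\lambda+e_i$ at rate $\theta v_i$. The size $|X^n|$ is a Poisson process of rate $\theta n$.
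\item The levels $(X^{n},\dots,X^N)$ form a Markov chain in their own filtration. Level $n$ has rates $\theta v_i$, higher levels have rates $\theta v_i\Lambda(\lambda+e_i,\mu)/\Lambda(\lambda,\mu)$, and the pushing rule is unchanged.
\end{enumerate}
\end{proposition}

By \eqref{link}, the last rate in (3) equals \eqref{rate} for a particle that is not blocked.

We need three elementary identities. First, partial fractions give
\begin{equation}\label{PF}
\prod_{j}\Big(1+\frac\theta{w-x_j}\Big)=1+\sum_i\frac{\theta v_i}{w-x_i},\qquad
\prod_{j}\Big(1-\frac\theta{w-x_j}\Big)=1-\sum_i\frac{\theta u_i}{w-x_i}.
\end{equation}
Letting $w\to\infty$ shows that $\sum_iv_i=\sum_iu_i=n$.

Second, \eqref{pi} gives $\pi_{n,\tau}(\lambda)\,av_i(\lambda)=\pi_{n,\tau}(\lambda+e_i)(\ell_i+1)u_i(\lambda+e_i)$. Moreover $v_i=0$ if $\lambda+e_i$ is not a partition, and $\ell_iu_i=0$ if $\lambda-e_i$ is not one. Hence under $\pi_{n,\tau}$, for $F$ of polynomial growth,
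\begin{equation}\label{SBP}
\E[\ell_iu_iF(\lambda)]=\E[av_iF(\lambda+e_i)].
\end{equation}

Third, if both $\mu$ and $\mu-e_i$ interlace with $\lambda$, then \eqref{link} gives
\begin{equation}\label{ratio}
\frac{\Lambda(\lambda,\mu-e_i)}{\Lambda(\lambda,\mu)}=\prod_{l\leq n-1,\,l\neq i}\frac{y_i-y_l-1}{y_i-y_l}\prod_{l\leq n}\frac{y_i-x_l-\theta}{y_i-x_l-1}=:\frac{g_i+\theta}{g_i+1}\,p_i.
\end{equation}
We put $p_i=0$ if $\mu-e_i$ does not interlace with $\lambda$.

\section{Fixed time estimates}\label{S3}
In this section $\lambda=X^n(\tau)$ and $\mu=X^{n-1}(\tau)$. We set $z=x_1+\eta$ and $b=b(n,\tau)=(\sqrt a+\sqrt{\theta n})^2$.

\subsection{Preliminaries}
Propositions \ref{edge} and \ref{repulsion} are proved in Section \ref{S6}.

\begin{proposition}\label{edge}
Let $N/2\leq n\leq N$ and $tN\leq\tau\leq2tN$. For each fixed $i$, the following variables are tame:
\[
\frac{\ell_i-b}{\eta},\qquad \eta\Big(\sum_{j=1}^n\frac\theta{z-x_j}-\frac12\log\frac ba\Big),\qquad \eta^2\sum_{j=1}^n\frac1{(z-x_j)^2}.
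\]
\end{proposition}

Unless stated otherwise, from now on $(n,\tau)$ lies in the window
\begin{equation}\label{window}
N-2\eta^2\leq n\leq N,\qquad tN\leq\tau\leq tN+2\eta^2.
\end{equation}
There $\sqrt{b/a}=p^{-1}+O(1/\eta)$, so the variable
\[
\Xi=1+\frac1\eta\sum_{i\leq m+1}|\ell_i-b|+\eta\Big|\sum_j\frac\theta{z-x_j}+\log p\Big|+\eta^2\sum_j\frac1{(z-x_j)^2}
\]
is tame. Its definition gives $z-x_{m+1}\leq\Xi\eta$ and, for $j\leq m+1$,
\begin{equation}\label{onesided}
\begin{gathered}
\prod_{l>j}\Big(1+\frac\theta{z-x_l}\Big)\geq \frac{e^{-C\Xi/\eta}}p,\qquad
\prod_{l>j}\Big(1-\frac\theta{z-x_l}\Big)\leq p+\frac{C\Xi}\eta,\\
\frac{\ell_1+1}a\leq\frac1{p^2}\Big(1+\frac{C\Xi}\eta\Big).
\end{gathered}
\end{equation}
For the second inequality, note that the product is at most $\min(1,pe^{C\Xi/\eta})$.

The separation of the first particles is measured by
\[
\rho=\min(\eta,\,x_1-x_2,\dots,x_m-x_{m+1})\geq\theta.
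\]

\begin{proposition}\label{repulsion}
We have $\|1/\rho\|_{1+\theta}\leq C/\eta$. By H\"older's inequality, $\|U/\rho\|_\gamma\leq C/\eta$ for every tame $U$.
\end{proposition}

\begin{lemma}\label{det}
For $w\in[x_m-\rho/2,x_1]$ and $i\leq m$,
\[
\Big|\sum_{j>m}\frac\theta{w-x_j}+\log p\Big|\leq\frac{C\Xi^3}\rho,\qquad
\sum_{j>m}\frac1{(w-x_j)^2}\leq\frac{C\Xi^3}{\rho^2},\qquad |\theta v_i-q|\leq\frac{C\Xi^6}\rho.
\]
\end{lemma}
\begin{proof}
For $j>m$ we have $w-x_j\geq\rho/2$ and $z-w\leq\Xi\eta$. Therefore
\begin{equation}\label{compare}
\frac1{w-x_j}\leq\frac{3\Xi\eta}\rho\cdot\frac1{z-x_j},\qquad 0\leq\frac1{w-x_j}-\frac1{z-x_j}\leq\frac{3\Xi^2\eta^2}\rho\cdot\frac1{(z-x_j)^2}.
\end{equation}
Summing over $j$ gives the first two bounds.

Next we show that $v_i\leq C\Xi^3$. If $\Xi\geq\eta$, this holds because $v_i\leq n$. If $\Xi<\eta$, we differentiate \eqref{PF} at $z$ and get
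\[
\frac{v_i}{(z-x_i)^2}\leq\prod_j\Big(1+\frac\theta{z-x_j}\Big)\sum_j\frac1{(z-x_j)^2}\leq\frac ep\cdot\frac\Xi{\eta^2},
\]
which suffices. This proves the third bound when $\rho<2\theta$. When $\rho\geq2\theta$, the first two bounds with $w=x_i$ give $|\log(pv_i)|\leq C\Xi^3/\rho$. We conclude by the inequality $|x-y|\leq\max(x,y)|\log(x/y)|$.
\end{proof}

\subsection{Two level analysis}
Let $G_j=g_1+\dots+g_j$ and $\Theta=1+\max_{j\leq n/2}G_j/j$. We begin with a tail bound. The case $\theta<1$ needs an extra step, because then $y_j$ is attracted to $x_{j+1}$.

\begin{lemma}\label{tails}
If $\ell_1\leq2b$ and $j\leq n/2$, then $\E[e^{cG_j}\mid\lambda,\mu_{j+1},\dots,\mu_{n-1}]\leq C^j$. The variable $\Theta$ is tame.
\end{lemma}
\begin{proof}
For $i\leq j$ and $y=(y_1,\dots,y_j)$ set
\[
c_i(y)=(g_i+\theta)\prod_{l\leq j,\,l\neq i}\frac{y_i-x_l-\theta}{y_i-y_l},\qquad c_i'(y)=g_i\prod_{l\leq j,\,l\neq i}\frac{y_i-x_l}{y_i-y_l}.
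\]
These numbers are non-negative by interlacing. They are the negatives of the residues at $w=y_i$ of $\prod_{l\leq j}\frac{w-x_l-\theta}{w-y_l}$ and $\prod_{l\leq j}\frac{w-x_l}{w-y_l}$. Expanding at infinity gives $\sum_ic_i=G_j+j\theta$ and $\sum_ic_i'=G_j$.

Consider an allowed move $y\to y-e_i$. The factors of \eqref{ratio} with $l\leq j$ multiply to $c_i(y)/c_i'(y-e_i)$. Set aside the factor containing $x_{j+1}$, and pair $y_l$ with $x_{l+1}$ for $l>j$. Since $y_l\geq x_{l+1}$ and $x_1-x_n\leq2b$,
\begin{equation}\label{paired}
\prod_{l=j+1}^{n-1}\frac{y_i-y_l-1}{y_i-y_l}\cdot\frac{y_i-x_{l+1}-\theta}{y_i-x_{l+1}-1}\leq\prod_{l=j+2}^n\Big(1-\frac\theta{y_i-x_l}\Big)\leq p_*
\end{equation}
for a constant $p_*<1$. The factor set aside is at most one if $\theta\geq1$. In that case let $\widetilde P$ be the conditional law of $y$. If $\theta<1$, let $\widetilde P$ be the probability measure proportional to the conditional law divided by
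\[
\Psi(y)=\prod_{i\leq j}\frac{\psi(y_i-x_{j+1})}{\psi(x_i-x_{j+1})}.
\]
This division removes the factor set aside. In both cases
\[
\widetilde P(y-e_i)\,c_i'(y-e_i)\leq p_*\widetilde P(y)\,c_i(y).
\]
Sum over all allowed moves from $\{G_j=l\}$. Every pair $(y',i)$ with $G_j(y')=l+1$ and $c_i'(y')\neq0$ arises from such a move, so
\[
(l+1)\widetilde P(G_j=l+1)\leq p_*(l+j\theta)\widetilde P(G_j=l).
\]
Thus under $\widetilde P$ the law of $G_j$ has a non-increasing density with respect to the negative binomial law with parameters $(j\theta,p_*)$, and is stochastically dominated by it. Hence the $\widetilde P$-expectation of $p_*^{-G_j/2}$ is at most $C^j$. This settles the case $\theta\geq1$.

For $\theta<1$ we have $\Psi(y)=\prod_w(1+\frac{1-\theta}{w-x_{j+1}})$, where $w$ runs over the $G_j$ points $y_i,y_i+1,\dots,x_i-1$ with $i\leq j$. These points are at least $1$ apart and at least $x_{j+1}+\theta$. Therefore
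\[
1\leq\Psi(y)\leq\prod_{l=0}^{G_j-1}\frac{l+1}{l+\theta}\leq1+\frac{G_j}\theta.
\]
The true conditional law thus has density at most $1+G_j/\theta$ with respect to $\widetilde P$, and the first claim follows.

On $\{\ell_1\leq2b\}$ we get $\PP(G_j>wj\mid\lambda)\leq C^je^{-cwj}$. A union bound over $j$ gives $\Theta$ an exponential tail there. On $\{\ell_1>2b\}$ we have $\Xi\geq\ell_1/(2\eta)$, and so $G_j\leq\ell_1\leq C\Xi^2$. Hence $\Theta$ is tame.
\end{proof}

\begin{lemma}\label{second}
For $i\leq m$,
\[
\sum_{j=m+1}^{n-1}\frac{g_j+\theta}{(x_i-x_j)(x_i-y_j+\theta)}\leq\min\Big(\frac1\rho,\frac{C\Theta\Xi^3}{\rho^2}\Big).
\]
\end{lemma}
\begin{proof}
The $j$th term equals $\frac1{x_i-x_j}-\frac1{x_i-y_j+\theta}$, which is at most $\frac1{x_i-x_j}-\frac1{x_i-x_{j+1}}$. By telescoping, the sum is at most $1/\rho$, and the terms with $j>n/2$ contribute at most $C/N\leq C/\rho^2$. By \eqref{compare}, the other terms contribute at most
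\[
\frac{9\Xi^2\eta^2}{\rho^2}\sum_{j\leq n/2}\frac{g_j+\theta}{(z-x_j)^2}\leq\frac{9\Xi^2\eta^2}{\rho^2}\sum_{j\leq n/2}\frac{\Theta+\theta}{(z-x_j)^2}\leq\frac{C\Theta\Xi^3}{\rho^2}.
\]
The first inequality is Abel summation, using that $(z-x_j)^{-2}$ decreases in $j$.
\end{proof}

Let $P_\lambda$ be the conditional law of $g=(g_1,\dots,g_m)$ given $\lambda$, and write $|g|=G_m$. For probability measures on a countable set let $\Hel(P,P')=\|\sqrt P-\sqrt{P'}\|_{\ell^2}$.

\begin{lemma}\label{hel}
We have $\Hel(P_\lambda,\nu^{\otimes m})\leq C\Xi^3/\rho$. Moreover,
\begin{equation}\label{weighted}
\Big\|\sum_g(1+|g|^2)\,|P_\lambda(g)-\nu^{\otimes m}(g)|\Big\|_\gamma\leq\frac C\eta.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\rho$ exceeds a large constant. Then every $g$ with $|g|\leq\rho/4+1$ is compatible with interlacing. For $|g|\leq\rho/4$ and $i\leq m$, formula \eqref{ratio} and Lemma \ref{det} give
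\begin{equation}\label{logp}
\log p_i=-\sum_{j=m+1}^{n-1}\frac1{y_i-y_j}+\sum_{j=m+1}^n\frac{1-\theta}{y_i-x_j}+O\Big(\frac{m-1}\rho+\frac{\Xi^3}{\rho^2}\Big).
\end{equation}
By interlacing, the first sum differs from $\sum_{j>m}(y_i-x_j)^{-1}$ by at most $2/\rho$. Lemma \ref{det} then gives $|\log(p_i/p)|\leq\epsilon:=C_1\Xi^3/\rho$, for a constant $C_1\geq4$.

Since $\Hel\leq\sqrt2$, we may assume that $\epsilon$ is less than a small constant. Then $\rho$ is large and $\ell_1\leq2b$. Let $P$ be the law of $g$ given $\lambda,\mu_{m+1},\dots,\mu_{n-1}$, and let $E=\{|g|\leq1/\epsilon\}\subset\{|g|\leq\rho/4\}$. By \eqref{ratio}, on $E$ the measure $P$ is proportional to $e^{\varphi}\nu^{\otimes m}$, where $|\varphi(g)|\leq\epsilon|g|\leq1$. The exponential tails of $\nu$ and Lemma \ref{tails} give
\[
\big\|\mathbf 1_E\sqrt{e^\varphi\nu^{\otimes m}}-\sqrt{\nu^{\otimes m}}\big\|_{\ell^2}\leq C\epsilon,\qquad\big\|\mathbf 1_E\sqrt P-\sqrt P\big\|_{\ell^2}\leq C\epsilon.
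\]
The two truncated vectors are proportional and have norms $1+O(\epsilon)$, so they are within $C\epsilon$ of each other. Thus $\Hel(P,\nu^{\otimes m})\leq C\epsilon$. Convexity of $\Hel^2$ removes the conditioning on $\mu_{m+1},\dots,\mu_{n-1}$.

By Cauchy--Schwarz, the sum in \eqref{weighted} is at most $C\Hel(P_\lambda,\nu^{\otimes m})\,\E[\Theta^4\mid\lambda]^{1/2}$. Proposition \ref{repulsion} completes the proof.
\end{proof}

\section{Dynamic estimates}\label{S4}
In this section we prove the upper bound in Theorem \ref{T1}. We may assume that $L:=k+T$ lies in $[1,\eta^2]$.

\subsection{Preliminaries}
The next lemma is a form of the Hellinger process bound of \cite{KLS}. We include a proof. It applies in two settings.

(a) Let $\zeta=(\zeta_1,\dots,\zeta_k)$ be adapted to $(\mathcal F_r)$, with each $\zeta_r$ in a countable set that carries a probability measure $\nu_*$. Let $I_r\in\{0,1\}$ be $\mathcal F_{r-1}$-measurable. Put $P_r=\Law(\zeta_r\mid\mathcal F_{r-1})$, $\mathsf Q=\nu_*^{\otimes k}$ and $h=\sum_rI_r\Hel(P_r,\nu_*)^2$.

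(b) Let $\zeta=(\zeta_e)$ be a finite family of counting processes on $[0,T]$, without common jumps and with bounded predictable intensities $\mathsf a_e$ in some filtration. Let $\mathsf b_e$ be bounded predictable functionals of the path, and let $\mathsf Q$ be the law of the family with intensities $\mathsf b_e$. Let $I_s=\mathbf 1_{\{s\leq\sigma\}}$, $s\in(0,T]$, for a stopping time $\sigma$, and suppose that the $\mathsf a_e$ are bounded away from zero where $I=1$. Put $h=\int_0^TI_s\sum_e(\sqrt{\mathsf a_e}-\sqrt{\mathsf b_e})^2ds$, with $\mathsf b_e$ evaluated along $\zeta$.

\begin{lemma}\label{TV}
In both settings, $\dTV(\Law(\zeta),\mathsf Q)\leq\PP(I\not\equiv1)+7\sqrt{\E h}$.
\end{lemma}
\begin{proof}
In (a), attach to step $r$ the number $w=I_r(\sqrt{\nu_*(\zeta_r)/P_r(\zeta_r)}-1)$, and let $Z=\prod(1+w)^2$. In (b), attach to each jump of $\zeta_e$ the number $w=I(\sqrt{\mathsf b_e/\mathsf a_e}-1)$, and let
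\[
Z=\prod(1+w)^2\cdot\exp\int_0^TI_s\sum_e(\mathsf a_e-\mathsf b_e)\,ds.
\]
For every measurable $A$ we have $\E[Z;\,I\equiv1,\,\zeta\in A]\leq\mathsf Q(A)$. In (a) this follows by successive conditioning. In (b), Girsanov's theorem for point processes \cite[Chapter VI]{Br} says that $Z\cdot\PP$ is a probability measure under which the intensities are $\mathsf b_e$ up to time $\sigma$. Continuing $\zeta$ after $\sigma$ with these intensities produces a process of law $\mathsf Q$, which gives the inequality. Consequently
\[
\dTV(\Law(\zeta),\mathsf Q)\leq\PP(I\not\equiv1)+\E(1-Z)_+.
\]

Let $M$ be $\sum w$ minus its compensator. In (a) the compensator is $-h/2$, and in (b) it is $\int I\sum_e(\sqrt{\mathsf a_e\mathsf b_e}-\mathsf a_e)ds$. In both cases $\E M^2\leq\E\sum w^2\leq\E h$. If all $|w|\leq1/2$, then $\log(1+w)\geq w-w^2$ gives $\frac12\log Z\geq M-h/2-\sum w^2$. Otherwise $4\sum w^2>1$. So in all cases $(1-Z)_+\leq2|M|+h+4\sum w^2$, and
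\[
\E(1-Z)_+\leq\min\big(1,\,2\sqrt{\E h}+5\,\E h\big)\leq7\sqrt{\E h}.\qedhere
\]
\end{proof}

\subsection{Oscillation in the window}
We need the first $m+1$ rows to stay apart throughout the window. The rate of one particle is sensitive to its nearest neighbors, but this dependence cancels when the first $j$ rates are added. What remains is a one-sided bound. Time reversal supplies the other side.

\begin{lemma}\label{time}
Let $(n,\tau)$ and $(n,\tau+\Delta)$ lie in \eqref{window}, with $\Delta\geq1$. For $i\leq m$, the variable $\Delta^{-1/2}(X^n_i(\tau+\Delta)-X_i^n(\tau)-q\Delta)$ is tame.
\end{lemma}
\begin{proof}
Fix $j\leq m$, and let $\mathcal N$ be the number of jumps of $X_1^n+\dots+X_j^n$ in $[\tau,\tau+\Delta]$. It suffices to show that $\Delta^{-1/2}(\mathcal N-jq\Delta)$ is tame.

By Proposition \ref{facts}, these jumps have intensity $\mathsf a^+=\theta\sum_{i\leq j}v_i$. The time reversed chain moves from $\lambda$ to $\lambda-e_i$ at rate $\theta v_i(\lambda-e_i)\pi(\lambda-e_i)/\pi(\lambda)=\theta\ell_iu_i/a$, where $\pi$ and $a$ are taken at the current time. So in reversed time the same jumps have intensity $\mathsf a^-=\theta\sum_{i\leq j}\ell_iu_i/a$.

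Applying \eqref{PF} to $x_1,\dots,x_j$ alone gives
\[
\sum_{i\leq j}\ \prod_{l\leq j,\,l\neq i}\Big(1\pm\frac\theta{x_i-x_l}\Big)=j,
\]
with non-negative terms. In the factors of $v_i$ and $u_i$ with $l>j$, replace $x_i$ by $z$ and use \eqref{onesided}. This yields
\[
\mathsf a^+\geq jq-C\Xi/\eta,\qquad\mathsf a^-\leq jq+C\Xi^2/\eta.
\]
Let $\mathcal A^\pm$ be the integrals of $\mathsf a^\pm$ over the interval. As $\Delta/\eta\leq\sqrt{2\Delta}$, we have $\mathcal A^+\geq jq\Delta-U\sqrt\Delta$ and $\mathcal A^-\leq jq\Delta+U\sqrt\Delta$ for a tame $U$.

Put $\kappa=\Delta^{-1/2}\leq1$. The exponential supermartingales in the two directions of time give
\[
\E\exp\big(\kappa\mathcal N-(e^\kappa-1)\mathcal A^-\big)\leq1,\qquad\E\exp\big(-\kappa\mathcal N+(1-e^{-\kappa})\mathcal A^+\big)\leq1.
\]
So the positive parts of both exponents are tame. Since $e^\kappa-1\leq\kappa+\kappa^2$ and $1-e^{-\kappa}\geq\kappa-\kappa^2$, there is a tame $\widetilde U$ with
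\[
(1-\kappa)\mathcal A^+-\widetilde U\sqrt\Delta\leq\mathcal N\leq(1+\kappa)\mathcal A^-+\widetilde U\sqrt\Delta.
\]
Combined with the bounds on $\mathcal A^\pm$, this proves the lemma.
\end{proof}

Define $H_i$ also for $i=m+1$, and put
\[
\overline H_i(r,s)=H_i(r,s)+\bar gr-qs,\qquad\omega=\sup_{i\leq m+1,\ r\leq k,\ s\leq T}|\overline H_i(r,s)|.
\]

\begin{proposition}\label{osc}
We have $\omega\leq\sqrt L\,U+L\eta^{-1}U'$ for non-negative $U,U'$, where $U$ is tame and $\E U'\leq C$. In particular $\E\omega\leq C\sqrt L$.
\end{proposition}
\begin{proof}
We use the previous results with $m+1$ in place of $m$, and fix $i\leq m+1$. Let $K\in[L,2L)$ be a power of two. Since $H_i$ is monotone in $s$, at a cost of $q$ it suffices to bound $\overline H_i$ at the integer points of $[0,K]^2$.

With $\lambda=X^{N-r}(tN+s)$, write
\[
\overline H_i(r,s)-\overline H_i(r+1,s)=\xi(r,s)+\delta(r,s),\qquad\xi=g_i-\E[g_i\mid\lambda],\quad\delta=\E[g_i\mid\lambda]-\bar g.
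\]
For fixed $s$, the $\xi(r,s)$ are tame martingale differences in $r$, by Proposition \ref{facts} and Lemma \ref{tails}. By Burkholder's inequality, a sum of $\Delta$ consecutive ones has $L^\alpha$ norm at most $C\sqrt\Delta$. By \eqref{weighted}, $\|\delta(r,s)\|_\gamma\leq C/\eta$.

Since we control only a low moment of $\eta\delta$, we chain along grids that are much finer in $r$ than in $s$. Fix an integer $A$ with $A(\gamma-1)\geq2$. For $0\leq l\leq\log_2K$, let $\mathcal G_l\subset[0,K]^2$ be the grid with mesh $\max(1,K2^{-Al})$ in $r$ and $K2^{-l}$ in $s$. The last grid contains all integer points. Join each point of $\mathcal G_{l+1}$ to a point of $\mathcal G_l$ by two segments, possibly empty. The first is in the $s$ direction and has length at most $K2^{-l}$. The second is in the $r$ direction, has length at most $K2^{-Al}$, and lies on a line $s\in K2^{-l}\mathbb Z$. Call these the segments of generation $l$, and add the sides of the square to generation $0$. There are at most $C2^{(A+1)l}$ segments in generation $l$.

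Consider the increments of $\overline H_i$ along the $s$-segments of generation $l$, and the sums of $\xi$ along its $r$-segments. By Lemma \ref{time} and the bound above, the largest of them in absolute value has $L^\alpha$ norm at most $C2^{(A+1)l/\alpha}\sqrt{K2^{-l}}$. For $\alpha>2(A+1)$ these bounds sum over $l$ to at most $C\sqrt K$. This gives the term $\sqrt L\,U$.

By H\"older's inequality, the sum of $|\delta|$ along any $r$-segment of generation $l$ is at most
\[
(K2^{-Al})^{1-1/\gamma}\Big(\sum_{s\in K2^{-l}\mathbb Z\cap[0,K]}\ \sum_{r<K}|\delta(r,s)|^\gamma\Big)^{1/\gamma}.
\]
The expectation of this quantity is at most $CK\eta^{-1}2^{l(1-A(\gamma-1))/\gamma}\leq CK\eta^{-1}2^{-l/\gamma}$. Summing over $l$ gives the term $L\eta^{-1}U'$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{T1}}
Let $\rho_0$ be the value of $\rho$ for $X^N(tN)$, and let $C_0$ be a large constant. Call a time $s\in[0,T]$ \emph{regular} if $\rho_0\geq C_0$ and $|\overline H_i(r,s)|\leq\rho_0/8$ for all $i\leq m+1$ and $r\leq k$. Let $\Omega$ be the event that all times are regular. By Propositions \ref{osc} and \ref{repulsion} and Markov's inequality,
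\begin{equation}\label{bad}
\PP(\Omega^c)\leq\PP(\rho_0<C_0)+\PP\big(U'>\eta/\sqrt L\big)+\PP\big(\rho_0<8\sqrt L(U+1)\big)\leq\frac{C\sqrt L}\eta.
\end{equation}
At a regular time, each of the levels $N-k,\dots,N$ has $\rho\geq\rho_0/2$. For two adjacent ones and distinct $i,j\leq m+1$ we also have $|x_i-y_j|\geq3\rho_0/4-\bar g\geq\rho_0/2$. In particular, no particle in the first $m$ rows is blocked.

\emph{Step 1: the initial gaps.} Condition on $X^N(tN)$ and use setting (a) of Lemma \ref{TV} with $\nu_*=\nu^{\otimes m}$. Let $\zeta_r$ consist of the first $m$ gaps between levels $N-r+1$ and $N-r$ at time $tN$, and let $\mathcal F_r$ be generated by the levels $N-r,\dots,N$ at that time. Let $I_r$ be the indicator that level $N-r+1$ has $\rho\geq\rho_0/2$. Then $I\equiv1$ on $\Omega$, and Lemma \ref{hel} gives $h\leq L\rho_0^{-2}U_0$ with $U_0$ tame. By \eqref{bad} and Proposition \ref{repulsion},
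\begin{equation}\label{step1}
D_N(k,0)\leq\PP(\Omega^c)+7\sqrt L\;\E\Big[\rho_0^{-1}\,\E[U_0\mid X^N(tN)]^{1/2}\Big]\leq\frac{C\sqrt L}\eta.
\end{equation}

\emph{Step 2: the evolution.} Consider the Markov chain formed by the levels $N-k,\dots,N$, and let $\mathcal F$ be generated by its state at time $tN$. For $i\leq m$ and $r\leq k$, let $\zeta_{i,r}$ count the jumps of this chain after time $tN$ that are initiated by $X_i^{N-r}$. The pushing rule determines $H$ from $H(\cdot,0)$ and $\zeta$, exactly as in Definition \ref{defS}. We condition on $\mathcal F$ and use setting (b). The $\mathsf b_{i,r}$ are the rates in Definition \ref{defS}, which are bounded above and away from zero, and $\sigma$ is the infimum of the times that are not regular. For fixed $N$ the true rates $\mathsf a_{i,r}$ are bounded.

On the lowest level $\mathsf a_{i,k}=\theta v_i$ and $\mathsf b_{i,k}=q$. At regular times $v_i\geq2^{-m}$, and Lemma \ref{det} gives
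\[
\big(\sqrt{\mathsf a_{i,k}}-\sqrt{\mathsf b_{i,k}}\big)^2\leq C\Xi^{12}/\rho_0^2.
\]
On a level $n=N-r$ with $r<k$, we rearrange \eqref{rate} as
\[
\frac{\mathsf a_{i,r}}{\mathsf b_{i,r}}=\Big(1+\frac{1-\theta}{x_i-x_n}\Big)\prod_{j\leq n-1,\,j\neq i}\Big(1+\frac{(1-\theta)(g_j+\theta)}{(x_i-x_j)(x_i-y_j+1)}\Big).
\]
The first factor is $1+O(1/N)$. At a regular time, a factor with $j\leq m$ is $1+O(\Theta/\rho_0^2)$. It is also $1+O(1/\rho_0)$, because $g_j\leq\rho_0/4+\bar g$. The factors with $j>m$ are controlled by Lemma \ref{second}. Altogether,
\[
\Big|\frac{\mathsf a_{i,r}}{\mathsf b_{i,r}}-1\Big|\leq C\min\Big(\frac1{\rho_0},\frac{\Theta\Xi^3}{\rho_0^2}\Big).
\]
For large $C_0$ this keeps $\mathsf a_{i,r}$ away from zero. Summing over $i,r$ and integrating over time, we obtain
\[
h\leq L\rho_0^{-2}U_1+L^2\rho_0^{-4}U_2
\]
with $U_1,U_2$ tame. Since $\min(1,x)\leq\sqrt x$, it follows that
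\[
\min\big(1,\E[h\mid\mathcal F]^{1/2}\big)\leq\frac{\sqrt L}{\rho_0}\Big(\E[U_1\mid\mathcal F]^{1/2}+\E[U_2\mid\mathcal F]^{1/4}\Big).
\]
The expectation of the right side is at most $C\sqrt L/\eta$ by Proposition \ref{repulsion}. Lemma \ref{TV} and \eqref{bad} now show that $\Law(H\mid\mathcal F)$ is on average within $C\sqrt L/\eta$ of the law of $m$ independent systems that start from $H(\cdot,0)$ and follow the dynamics of Definition \ref{defS}. Together with \eqref{step1} and the triangle inequality, this gives $D_N(k,T)\leq C\sqrt L/\eta$. \qed

\section{Lower bounds}\label{S5}
Let $k'\leq k$ and $T'\leq T$ with $k'+T'\geq1$. Letting $N\to\infty$ in the upper bound shows that $\mathsf S_{k,T}$ restricts to $\mathsf S_{k',T'}$. Hence $D_N$ is non-decreasing in $k$, $T$ and $m$. So for the lower bound in Theorem \ref{T1} we may assume that $m=1$ and that $(k,T)$ is $(L,0)$ or $(0,L)$, where $L$ is an integer, $1\leq L\leq\epsilon^2\eta^2$, and $\epsilon>0$ is a small constant. The constants $c,C$ below do not depend on $\epsilon$.

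\subsection{The restoring drift}
The rightmost particle is pulled back toward its typical position, while the stationary system feels no such force. To measure this, for $0\leq r,s\leq\epsilon^2\eta^2$ put
\[
f=f_{r,s}=\tanh\Big(\eta^{-1}\big(X_1^N(tN)+\theta(N-1)-b(N,tN)+\overline H_1(r,s)\big)\Big).
\]
With $\lambda=X^{N-r}(tN+s)$, the argument of $\tanh$ is $\lambda_1/\eta$ plus a deterministic number. It is bounded in $L^1$ by Propositions \ref{edge} and \ref{osc}, so $\E[1-f^2]\geq c$. As before, let $\delta=\E[g_1\mid\lambda]-\bar g$.

\begin{lemma}\label{drift}
If $\epsilon$ is small and $N$ is large, then $\E[f(\theta v_1-q)]\leq-c/\eta$ and $\E[f\delta]\geq c/\eta$.
\end{lemma}
\begin{proof}
Let $\Phi=\sum_{j\geq2}\theta/(x_1-x_j)+\log p$. By Lemma \ref{det}, $|\Phi|\leq C\Xi^3/\rho$. On the event that $\rho\geq C$ and $g_1\leq\rho/4$, each of
\[
\log(pv_1)-\Phi,\qquad\log(u_1/p)+\Phi,\qquad\log(p_1/p)+\Phi
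\]
is $O(\Theta\Xi^3/\rho^2)$. For the first two this follows from Lemma \ref{det}. For the third, start from \eqref{logp}. Replace $y_1$ by $x_1$ using Lemma \ref{det}, and then replace $y_j$ by $x_j$ using Lemma \ref{second}. The missing term $j=n$ is $O(1/N)$.

We always have $0\leq u_1\leq1$, and \eqref{paired} shows that $0\leq p_1\leq\max(1,1/\theta)$. Off the above event, $1\leq C\Theta/\rho$. Hence $|pv_1-1|$, $|u_1-p|$, $|p_1-p|$ and $|\Phi|$ are everywhere bounded by a tame variable divided by $\rho$. By Proposition \ref{repulsion}, the three variables
\begin{equation}\label{three}
\eta(pv_1-1-\Phi),\qquad\eta(u_1/p-1+\Phi),\qquad\eta(\theta+g_1)(p_1/p-1+\Phi)
\end{equation}
are bounded in $L^\gamma$. Since $\eta/\rho$ is tight, they tend to zero in probability. So they tend to zero in $L^1$, uniformly in $r$ and $s$.

Apply \eqref{SBP} with $i=1$ and $F=f$, and multiply by $p/a$. We have
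\[
p^2\ell_1/a=1+O(\epsilon^2/\eta+\Xi/\eta^2),\qquad f(\lambda+e_1)=f+(1-f^2)/\eta+O(\eta^{-2}).
\]
Using the first two limits in \eqref{three}, we obtain
\[
2\eta\,\E[f\Phi]=-\E[1-f^2]+O(\epsilon^2)+o(1)\leq-c.
\]
The first claim follows, because $\E[f(\theta v_1-q)]=q\,\E[f\Phi]+o(1/\eta)$.

Summing \eqref{ratio} over $\mu$ gives $\E[g_1\mid\lambda]=\E[(\theta+g_1)p_1\mid\lambda]$. As $\bar g=p(\theta+\bar g)$, this means that $(1-p)\delta=\E[(\theta+g_1)(p_1-p)\mid\lambda]$. The third limit in \eqref{three} now gives
\[
(1-p)\,\E[f\delta]=-\bar g\,\E[f\Phi]-p\,\E[f\delta\Phi]+o(1/\eta).
\]
The variable $\delta$ is tame and tends to zero in probability, so it tends to zero in every $L^\alpha$. Since $\|\Phi\|_\gamma\leq C/\eta$, we get $\E[f\delta\Phi]=o(1/\eta)$. The second claim follows.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{T1}}
Put $\kappa=\epsilon/\sqrt L$ and $\hat\nu=\sum_g\nu(g)e^{\mathrm i\kappa g}$. In the cases $(0,L)$ and $(L,0)$ respectively, define
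\[
\mathcal E_s=\exp\big(\mathrm i\kappa H_1(0,s)-(e^{\mathrm i\kappa}-1)qs\big),\qquad\mathcal E_r=\hat\nu^{-r}\exp\big(-\mathrm i\kappa H_1(r,0)\big).
\]
In both cases $\mathcal E=\exp(\pm\mathrm i\kappa\overline H_1+O(\epsilon^2))$ is bounded, and $\mathcal E_L$ has mean one under $\mathsf S_{k,T}$. Since $f_{0,0}$ is a bounded function of $X^N(tN)$,
\begin{equation}\label{test}
\big|\E[f_{0,0}(\mathcal E_L-1)]\big|\leq CD_N(k,T).
\end{equation}
By Proposition \ref{facts}, the expectation on the left equals, respectively,
\[
(e^{\mathrm i\kappa}-1)\int_0^L\E\big[f_{0,0}\mathcal E_s(\theta v_1-q)\big]ds,\qquad
\frac1{\hat\nu}\sum_{r=0}^{L-1}\E\Big[f_{0,0}\mathcal E_r\big(\E[e^{\mathrm i\kappa g_1}\mid\lambda]-\hat\nu\big)\Big].
\]
Here $v_1,g_1,\lambda$ refer to the current level and time. By \eqref{weighted}, $\E[e^{\mathrm i\kappa g_1}\mid\lambda]-\hat\nu$ differs from $\mathrm i\kappa\delta$ by $O(\kappa^2/\eta)$ in $L^1$.

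Proposition \ref{osc} gives
\[
\E|f_{0,0}\mathcal E-f_{r,s}|\leq C(\kappa+1/\eta)\E\omega+C\epsilon^2\leq C\epsilon.
\]
This difference is bounded, and both $\theta v_1-q$ and $\delta$ have $L^\gamma$ norm at most $C/\eta$. By H\"older's inequality, replacing $f_{0,0}\mathcal E$ by $f_{r,s}$ in the expectation of its product with either of them costs $O(\epsilon^{1-1/\gamma}/\eta)$. Lemma \ref{drift} then shows that the left side of \eqref{test} is at least
\[
\frac{\kappa L}\eta\big(c-C\epsilon^{1-1/\gamma}\big).
\]
For a small fixed $\epsilon$ this is a positive constant times $\sqrt L/\eta$. \qed

\subsection{Proof of Theorem \ref{T2}}
Fix $A>1$ and let $L=\lfloor A\eta^2\rfloor$. For large $N$ we have $k_N\geq L$ or $T_N\geq L$. Let $\Delta$ be $H_1(L,0)$ in the first case and $H_1(0,L)$ otherwise. By Proposition \ref{edge}, there is a deterministic $\Delta_N$ with $\E|\Delta-\Delta_N|\leq C\eta$, where $C$ does not depend on $A$. So the event $\{|\Delta-\Delta_N|\leq A^{1/4}\eta\}$ has probability at least $1-CA^{-1/4}$.

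Under $\mathsf S_{k_N,T_N}$, the variable $|\Delta|$ is a sum of $L$ independent variables with law $\nu$, or with the Poisson law of mean $q$. By the central limit theorem, the same event has probability at most $CA^{-1/4}+o(1)$. We let $N\to\infty$ and then $A\to\infty$. \qed

\section{Asymptotic results for the Jack measure}\label{S6}
It remains to prove Propositions \ref{edge} and \ref{repulsion}. In Sections \ref{S6.1} and \ref{S6.2}, $\lambda$ has law $\pi_{n,\tau}$ with $N/2\leq n\leq N$ and $tN\leq\tau\leq2tN$, and $r$ is a fixed row index.

\subsection{A priori bounds}\label{S6.1}
\begin{lemma}\label{apriori}
There is a constant $K$ such that $\PP(\lambda_1=l)\leq e^{-l}$ for $l\geq KN$. Moreover, $\PP(\ell_r<a)\leq e^{-cN}$.
\end{lemma}
\begin{proof}
Suppose that $\lambda_1=l$. Separating the first row in \eqref{pi} and using $h_{1j}\geq l-j$, we get
\[
\pi_{n,\tau}(\lambda)\leq\pi_{n-1,\tau}(\lambda_2,\dots,\lambda_n)\,\frac{a^l(\theta n)_l}{(\theta)_l\,l!},
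\]
where $(\cdot)_l$ is the Pochhammer symbol. Now $(\theta n)_l/l!\leq2^{l+\theta n}$ and $(\theta)_l\geq\theta(l-1)!$. Summing over $\lambda_2,\dots,\lambda_n$ gives the first claim.

If $\lambda_1\leq KN$ and $\ell_r<a$, then $|\lambda|\leq rKN+n\lambda_r\leq an-\theta n^2/2$. Since $|\lambda|$ is Poisson with mean $an$, this has probability at most $e^{-cN^2}$.
\end{proof}

\subsection{Nekrasov's equation and the proof of Proposition \ref{edge}}\label{S6.2}
Set
\[
A(w)=w\prod_j\Big(1-\frac\theta{w-\ell_j}\Big),\qquad B(w)=a\prod_j\Big(1+\frac\theta{w-\ell_j-1}\Big).
\]
By \eqref{PF},
\begin{equation}\label{Nek}
P(w):=A(w)+B(w)-(w+a-\theta n)=\theta\sum_i\Big(\frac{av_i}{w-\ell_i-1}-\frac{\ell_iu_i}{w-\ell_i}\Big).
\end{equation}
For deterministic $w$, \eqref{SBP} gives $\E P(w)=0$, which is Nekrasov's equation \cite{BGG}. We use instead the random points $w_l=\ell_r+l\eta$, $l=1,2,3$.

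Call $\lambda$ \emph{admissible} if $\lambda_1\leq KN$ and, in case $r\geq2$, also $\ell_{r-1}-\ell_r\geq4\eta$. Put
\[
d_j=|\ell_j-\ell_r|+\eta,\qquad S=\sum_jd_j^{-2},\qquad\varsigma=\eta^2S,\qquad M=1+\eta^{-1}\max_l|P(w_l)|.
\]
The particles are at least $\theta$ apart, so $1\leq\varsigma\leq C\eta$. Steps 1 and 2 are deterministic. In them $\lambda$ is admissible and $w\in[w_1,w_3+1]$, so that $w\asymp N$ and $|w-\ell_j|\asymp d_j$ for all $j$.

\emph{Step 1: $M$ controls the configuration.} Let
\[
Y(w)=\sum_j\frac\theta{w-\ell_j}-\frac12\log\frac wa,\qquad\Upsilon(w)=(\sqrt w-\sqrt a)^2-\theta n.
\]
Then $A=\sqrt{aw}\,e^{-Y+O(S)}$ and $B=\sqrt{aw}\,e^{Y+O(S)}$. Hence
\begin{equation}\label{cosh}
\cosh Y(w)-1=\frac{\Upsilon(w)+P(w)}{2\sqrt{aw}}+O\big(S\cosh Y(w)\big).
\end{equation}
We have $-Y'(w)\asymp S$. Writing $Y_l=Y(w_l)$, we get $Y_1-Y_2\asymp Y_2-Y_3\asymp\eta S\leq C$. Define
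\[
Y_*=\tfrac12\max(|Y_1+Y_2|,|Y_2+Y_3|),\qquad V=\eta\sinh Y_*.
\]
Then $Y_*\geq(Y_1-Y_3)/4\geq c\eta S$, and so $|Y(w)|\leq Y_*+C\eta S\leq\min(CY_*,Y_*+C)$. It follows that
\begin{equation}\label{V}
1\leq\varsigma\leq CV,\qquad|\sinh Y(w)|\leq CV/\eta,\qquad\cosh Y(w)\leq C(1+V/\eta).
\end{equation}

Subtract \eqref{cosh} at $w_{l+1}$ from \eqref{cosh} at $w_l$, for the index $l\in\{1,2\}$ that attains $Y_*$. The difference of the left sides has absolute value $2\sinh Y_*\sinh\frac{Y_l-Y_{l+1}}2\geq cSV$. The derivative of $\Upsilon(w)/\sqrt{aw}$ is $O(1/N)$. After multiplying by $\eta^2$ we obtain
\[
c\,\varsigma V\leq CM+C\varsigma(1+V/\eta).
\]
For large $N$ the term $\varsigma V/\eta$ can be absorbed on the left. Since also $\varsigma\leq C\sqrt{\varsigma V}$, we conclude that
\begin{equation}\label{control}
\varsigma V\leq CM,\qquad\varsigma\leq C\sqrt M,\qquad V\leq CM.
\end{equation}
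Inserting this in \eqref{V} and \eqref{cosh}, and using $\cosh Y-1\leq\sinh^2Y$, gives
\begin{equation}\label{conseq}
|Y_1|\leq CM/\eta,\qquad S\leq CM/\eta^2,\qquad|\Upsilon(w_1)|\leq C\eta M^2.
\end{equation}

\emph{Step 2: discrete gradients.} By \eqref{V} and $S\leq C/\eta$,
\[
A+B\leq CN(1+V/\eta),\qquad|A-B|+(A+B)/\eta\leq C\eta^2V.
\]
Increase $\ell_i$ by one while keeping $w$ fixed, and put $d=w-\ell_i$. Then $P(w)$ changes by
\[
\frac{\theta B}{(d-2)(d-1+\theta)}-\frac{\theta A}{(d-1)(d-\theta)}=O(\eta^2V/d_i^2).
\]
In the same way,
\[
P'(w)=\frac Aw-1+\sum_j\Big(\frac{\theta A}{(w-\ell_j)(w-\ell_j-\theta)}-\frac{\theta B}{(w-\ell_j-1)(w-\ell_j-1+\theta)}\Big)=O(\varsigma V).
\]
Fix $l$ and regard $\mathcal P=P(w_l)/\eta$ as a function of $\lambda$. Write $\nabla_iF=F(\lambda+e_i)-F(\lambda)$. The point $w_l$ moves only when $i=r$, and $d_r=\eta$. So the last two displays and \eqref{control} give
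\begin{equation}\label{grad}
|\nabla_i\mathcal P|\leq C\eta M/d_i^2\leq CM/d_i\qquad\text{for all }i.
\end{equation}
Finally, by \eqref{PF} and \eqref{control},
\begin{equation}\label{mass}
\sum_i\frac{av_i}{d_i^2}\leq C|B'(w)|\leq CBS\leq C\eta\varsigma(1+V/\eta)\leq C\eta\big(\sqrt M+M/\eta\big).
\end{equation}

\emph{Step 3: moments of $M$.} Let $\chi=1$ if $r=1$. Otherwise let $\chi=\min(1,((\ell_{r-1}-\ell_r)/\eta-5)_+)$. In both cases $|\nabla_i\chi|\leq\min(1/\eta,C/d_i)$. Fix $\alpha\in\mathbb N$ and put $F=\chi^{16\alpha+1}\mathcal P^{2\alpha-1}$, with $F=0$ where $\chi=0$. Multiply \eqref{Nek} at $w_l$ by $F$, and apply \eqref{SBP} to each term $\ell_iu_iF/(w_l-\ell_i)$. Since $w_l-\ell_r=l\eta$ is constant, we get
\begin{equation}\label{loop}
\eta\,\E[\mathcal PF]=\theta\,\E\Big[\frac{av_rF}{l\eta(l\eta-1)}-\frac{av_r\nabla_rF}{l\eta}-\sum_{i\neq r}\frac{av_i\nabla_iF}{w_l-\ell_i-1}\Big].
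\end{equation}
If $r\geq2$ and $\ell_{r-1}-\ell_r<4\eta$, then $F$ and all $\nabla_iF$ vanish, and the integrands are read as zero. On the other non-admissible configurations, \eqref{Nek} bounds the integrands by a polynomial in $\ell_1$. These contribute $O(1)$ by Lemma \ref{apriori}.

For admissible $\lambda$, \eqref{grad} gives $|F|+d_i|\nabla_iF|\leq C(\chi+1/\eta)^{16\alpha}M^{2\alpha-1}$. We insert this and \eqref{mass} in \eqref{loop} and sum over $l=1,2,3$. The finite number $\mathcal I=\E[\chi^{16\alpha+1}M^{2\alpha}]$ then satisfies
\[
\mathcal I\leq C+C\,\E\Big[(\chi+1/\eta)^{16\alpha}\big(M^{2\alpha-1/2}+M^{2\alpha}/\eta\big);\ \lambda\text{ admissible}\Big].
\]
For admissible $\lambda$, \eqref{Nek} and $\sum u_i=\sum v_i=n$ give $M\leq C\eta^4$. So the last integrand is bounded by a constant where $\chi\leq\eta^{-1/2}$. Where $\chi>\eta^{-1/2}$, it is at most
\[
C\big(\chi^{16\alpha+1}M^{2\alpha}\big)^{1-1/(4\alpha)}+C\eta^{-1/2}\chi^{16\alpha+1}M^{2\alpha}.
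\]
By Jensen's inequality, $\mathcal I\leq C+C\mathcal I^{1-1/(4\alpha)}+C\eta^{-1/2}\mathcal I$. Hence $\mathcal I\leq C$ for large $N$. This shows that $M\mathbf 1_{\{\chi=1\}}$ is tame.

\emph{Step 4: conclusion.} The variables in Proposition \ref{edge} are bounded by polynomials in $\ell_1$. By Lemma \ref{apriori} we may therefore restrict to the event $\{\lambda_1\leq KN,\ \ell_r\geq a\}$. We have
\[
\Upsilon(w)=(\sqrt w-\sqrt b)(\sqrt w-\sqrt a+\sqrt{\theta n}),
\]
and at $w_1$ the second factor is at least $\sqrt{\theta n}$. So where $\chi=1$, \eqref{conseq} gives $|\ell_r-b|\leq C\eta M^2$. Where $\chi<1$, we have $|\ell_r-b|\leq|\ell_{r-1}-b|+6\eta$. By induction on $r$, the variable $(\ell_r-b)/\eta$ is tame.

For $r=1$ we have $\chi=1$, $w_1-\ell_j=z-x_j=d_j$ and $\log(w_1/b)=O(M^2/\eta^2)$. The first two bounds in \eqref{conseq} then show that the other two variables are tame. \qed

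\subsection{Proof of Proposition \ref{repulsion}}
We move the first $i\leq m$ particles together. This extends the shift of the rightmost particle used in \cite{DL}. Let $\lambda^+=\lambda+e_1+\dots+e_i$ and $d=x_i-x_{i+1}$. By \eqref{pi},
\[
\frac{\pi_{n,\tau}(\lambda^+)}{\pi_{n,\tau}(\lambda)}=\prod_{l\leq i}\bigg[\frac a{\ell_l+1}\prod_{j>i}\Big(1+\frac\theta{x_l-x_j}\Big)\Big(1+\frac\theta{x_l-x_j+1-\theta}\Big)\bigg].
\]
Keep the pair of factors with $(l,j)=(i,i+1)$, and bound every other pair below by $(1+\theta/(z-x_j))^2$. By \eqref{onesided}, the ratio is at least
\[
\Big(1+\frac\theta d\Big)\frac{d+1}{d+1-\theta}\Big(1-\frac{C\Xi}\eta\Big).
\]

Let $\phi(d)=\Gamma(d+1-\theta)/\Gamma(d+1)$. Then $\phi(d+1)=\phi(d)\frac{d+1-\theta}{d+1}$, and $\phi(d)\asymp d^{-\theta}$ for $d\geq\theta$. The map $\lambda\mapsto\lambda^+$ is injective, so
\[
\E\phi(d)\geq\E\Big[\phi(d+1)\frac{\pi_{n,\tau}(\lambda^+)}{\pi_{n,\tau}(\lambda)}\Big]\geq\E\Big[\phi(d)\Big(1+\frac\theta d\Big)\Big(1-\frac{C\Xi}\eta\Big)\Big].
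\]
Rearranging and applying H\"older's inequality, we find
\[
\E[d^{-1-\theta}]\leq\frac C\eta\,\E[\Xi\,d^{-\theta}]\leq\frac C\eta\,\|\Xi\|_{1+\theta}\,\E[d^{-1-\theta}]^{\theta/(1+\theta)}.
\]
Since $\Xi$ is tame by Proposition \ref{edge}, this gives $\|1/d\|_{1+\theta}\leq C/\eta$. Summing over $i\leq m$ proves the proposition. \qed

\end{document}
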